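\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LP}{LP}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{An Optimal Spectral Bound for Quasi-Cyclic Codes}
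\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spectral bound estimates the minimum distance of a quasi-cyclic code from its eigenspaces and from defining set bounds for cyclic codes. We give a spectral bound in the form of a linear program. For every code, it is at least as large as the improved spectral bound of Luo, Ezerman, Ling, and \"Ozkaya, the Jensen bound, and the Lally bound. It can exceed all three at once by a factor linear in the index. We then prove that it is the best bound of its kind. Given any eigenspaces and defining set bounds, we construct quasi-cyclic codes, over the same field and with the same eigenspaces, whose minimum distances come arbitrarily close to the bound once all distances are scaled by a common factor. An example shows that this scaling cannot be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

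A codeword of a quasi-cyclic code of index $\ell$ and co-index $n$ is an $n\times\ell$ array, and its weight can be estimated by columns or by rows. Jensen in \cite{Jensen} used the concatenated structure of the code to count nonzero columns. This structure also underlies the later bounds of G\"uneri and \"Ozbudak in \cite{GO} and of \"Ozbudak and \"Ozkaya in \cite{OO}. Lally in \cite{Lally} counted nonzero rows. Recently, Abdukhalikov, Ho, and Shat in \cite{AHS} bounded the distance of a one-generator code by the distances of the codes obtained by puncturing and shortening whole columns.

Spectral bounds also count rows. They originate with Semenov and Trifonov, who derived a BCH-like bound from eigenvalues and eigenspaces in \cite{ST}. Zeh and Ling in \cite{ZL} gave a Hartmann--Tzeng version, and Ezerman {\it et al.} in \cite{ELLOT} admitted arbitrary defining set bounds. Luo, Ezerman, Ling, and \"Ozkaya in \cite{LELO} combined several defining set bounds along a chain of eigencodes. \"Ozkaya in \cite{Oz} carried their \emph{improved spectral bound} over to quasi-twisted codes. This bound did better than the Jensen bound in most of the simulations in \cite{LELO}, but not in all of them, and a theoretical comparison was left open there. One may ask, more generally, for the best bound that the eigenspaces and the defining set bounds can give.

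\smallskip
\noindent
\textbf{Our Contributions}

We answer this question for bounds that scale linearly with the distances of the cyclic codes, as the spectral, Jensen, and Lally bounds do.
\begin{enumerate}
\item Theorem \ref{main} gives a new spectral bound $d_{LP}$. We count the rows of a codeword according to their values. Every eigenvector imposes a linear inequality on these counts, and we use all of the inequalities together.

\item Theorem \ref{compare} shows that $d_{LP}$ is never smaller than the improved spectral bound, the Jensen bound, or the Lally bound. In Example \ref{gap}, these three are at most $n$, whereas $d_{LP}$ equals the true distance $n(n+2)/4$. When the extra inputs of the bound in \cite{AHS} are supplied, the same program dominates that bound too.

\item Theorem \ref{optimal} shows that $d_{LP}$ is optimal, for every field, every index, and every configuration of eigenspaces. Its proof takes up most of the paper. The key step, Proposition \ref{embed}, imitates an arbitrary direct sum of linear codes by a direct sum of cyclic codes, up to scaling and an arbitrarily small error.
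\end{enumerate}

\smallskip
\noindent
\textbf{Organization}

Section \ref{S2} fixes notation and states the earlier bounds. The new bound is proved in Section \ref{S3} and compared with them in Section \ref{S4}. Section \ref{S5} constructs the codes that establish its optimality. Section \ref{S6} lists what remains open.

\section{Preliminaries}\label{S2}

Let $\Omega$ be an algebraic closure of $\F_q$ and let $[m]=\{1,\ldots,m\}$. We write $\wt$ for the Hamming weight and $d(\cdot)$ for the minimum distance, with $d(\{\mathbf 0\})=\infty$. The $\Omega$-span of a linear code $W$ is denoted by $W_\Omega$. Extending the field does not change the minimum distance.

\subsection{Cyclic Codes}

Lengths of cyclic codes are coprime to $q$. Let $R_n=\Omega[x]/\langle x^n-1\rangle$ and let $\Delta_n$ be the set of $n^{\rm th}$ roots of unity in $\Omega$. For $L\subseteq\Delta_n$, let $\cD_L\subseteq R_n$ be the cyclic code \emph{over $\Omega$} with zero set $L$. The elements outside $L$ are its \emph{nonzeros}. A sum of cyclic codes is direct if and only if their sets of nonzeros are pairwise disjoint. A \emph{run} is a set of consecutive powers of a fixed primitive $n^{\rm th}$ root of unity. By the BCH bound, $d(\cD_L)\geq D+1$ if $L$ contains a run of size $D$.

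\begin{defn}\label{def1}
A \emph{system of defining set bounds} assigns to each $L\subseteq\Delta_n$ a value $d_L\in\mathbb N\cup\{\infty\}$ with $1\leq d_L\leq d(\cD_L)$, such that $d_{\Delta_n}=\infty$, $d_L\leq d_{L'}$ for $L\subseteq L'$, and $d_{L^q}=d_L$, where $L^q=\{\beta^q:\beta\in L\}$.
\end{defn}

Any collection of defining set bounds, {\it e.g.}, the BCH, Hartmann--Tzeng, and Roos bounds, yields such a system by taking maxima. Note that $d_L\leq n$ for $L\neq\Delta_n$.

For coprime $n$ and $n'$, we identify $R_{nn'}$ with $R_n\otimes R_{n'}$ and $\Delta_{nn'}$ with $\Delta_n\times\Delta_{n'}$, as in the theory of cyclic product codes \cite{BW}. This identification preserves weights.

We often use polynomials $P=\sum_{h=0}^{n-1}P_hx^h$ whose coefficients $P_h$ are vectors. We call these vectors the \emph{rows} of $P$ and put $\wt(P)=\sum_h\wt(P_h)$. The rows span the same $\Omega$-space as the values $P(\beta)$, $\beta\in\Delta_n$. A linear combination of some rows has weight at most the sum of their weights. Applying a linear map to the rows commutes with evaluation.

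\subsection{Quasi-Cyclic Codes and Their Spectral Bounds}

Let $R=\F_q[x]/\langle x^n-1\rangle$ and $\Delta=\Delta_n$. A \emph{quasi-cyclic code} of index $\ell$ and co-index $n$ is an $R$-submodule $\cc$ of $R^\ell$. We do not require $\ell$ to be minimal. A codeword $\bc$ has $n$ rows in $\F_q^\ell$ and $\ell$ columns $c_1(x),\ldots,c_\ell(x)\in R$. For $\beta\in\Delta$, let
\[
U_\beta={\rm Span}_\Omega\{\bc(\beta):\bc\in\cc\}\quad\mbox{and}\quad V_\beta=U_\beta^\perp\subseteq\Omega^\ell .
\]
If $\mathbf G(x)$ is a generator polynomial matrix of $\cc$, then $V_\beta$ is the kernel of $\mathbf G(\beta)$. It is the \emph{eigenspace} of $\beta$, and $\beta$ is an \emph{eigenvalue} if $V_\beta\neq\{\mathbf 0\}$. For $L\subseteq\Delta$, the \emph{eigencode} $\mathbb C_L$ consists of the vectors in $\F_q^\ell$ that are orthogonal to $\bigcap_{\beta\in L}V_\beta$.

\begin{thm}\label{ISB}{\rm \cite[Theorem 3]{LELO}}
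If $L_1,\ldots,L_s$ are sets of eigenvalues with $d_{L_1}\geq\cdots\geq d_{L_s}$, then
\[
d(\cc)\geq d_{Spec}:=\min\Big\{d_{L_1},\ d_{L_2}\,d(\mathbb C_{L_1}),\ \ldots,\ d_{L_s}\,d\Big(\bigcap_{i<s}\mathbb C_{L_i}\Big),\ d\Big(\bigcap_{i\leq s}\mathbb C_{L_i}\Big)\Big\}.
\]
\end{thm}

Let $(\xi_1,\ldots,\xi_\ell)$ be a basis of $\F_{q^\ell}$ over $\F_q$. Let $\widehat\cc$ be the cyclic code over $\F_{q^\ell}$ spanned by the words $\sum_j\xi_jc_j(x)$, $\bc\in\cc$, and let $\mathcal B\subseteq\F_q^\ell$ be the span of all rows of all codewords. The Lally bound \cite{Lally} is $d(\cc)\geq d_{La}:=d(\widehat\cc)\,d(\mathcal B)$.

\subsection{The Concatenated Structure}

The spaces $U_\beta$ are the constituents of $\cc$, with scalars extended to $\Omega$. They satisfy $U_{\beta^q}=U_\beta^{(q)}$, where the exponent $(q)$ denotes the coordinatewise $q^{\rm th}$ power. Conversely, every family of subspaces with this property is the family of constituents of the code $\{\bc\in R^\ell:\bc(\beta)\in U_\beta\mbox{ for all }\beta\in\Delta\}$; see \cite{LS}.

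\begin{thm}\label{Jensen}{\rm \cite{Jensen}}
Let $O_1,\ldots,O_t$ be the orbits of $\beta\mapsto\beta^q$ on which $U_\beta\neq\{\mathbf 0\}$. Choose $\beta_z\in O_z$ and order the orbits so that $d(U_{\beta_1})\leq\cdots\leq d(U_{\beta_t})$. Then
\[
d(\cc)\geq d_J:=\min_{1\leq z\leq t}d(U_{\beta_z})\,d\big(\cD_{\Delta\setminus(O_1\cup\cdots\cup O_z)}\big).
\]
\end{thm}

\section{A Linear Programming Spectral Bound}\label{S3}

Fix a nonzero quasi-cyclic code $\cc$ and a system $(d_L)$ of defining set bounds. Let $W$ be a nonzero subspace of $\F_q^\ell$ and let $W^\perp$ be its orthogonal complement in $\Omega^\ell$. For $\bv\in\Omega^\ell$, put
\[
Z_W(\bv)=\{\beta\in\Delta:\bv\in V_\beta+W^\perp\}=\{\beta\in\Delta:\bv\perp U_\beta\cap W_\Omega\}.
\]
Let $\LP(W)$ be the minimum of $\sum_{\bw\in W}m_\bw\wt(\bw)$ over all real $m_\bw\geq0$ such that
\begin{equation}\label{constraint}
\sum_{\bw\in W,\ \bw\cdot\bv\neq0}m_\bw\ \geq\ d_{Z_W(\bv)}\qquad\mbox{for all }\bv\in\Omega^\ell\setminus W^\perp .
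\end{equation}
There are only finitely many distinct constraints. We set $\LP(W)=\infty$ if $Z_W(\bv)=\Delta$ for some $\bv\notin W^\perp$. Thus, $\LP(W)$ is finite exactly when $W_\Omega=\sum_\beta(U_\beta\cap W_\Omega)$.

\begin{thm}\label{main}
The minimum distance of $\cc$ satisfies
\[
d(\cc)\ \geq\ d_{LP}(\cc):=\min_{\{\mathbf 0\}\neq W\subseteq\F_q^\ell}\LP(W).
\]
The inequality still holds if the $m_\bw$ are required to be integers.
\end{thm}

\begin{proof}
Let $\bc=\sum_h\bc_hx^h$ be a nonzero codeword. Let $W$ be the span of its rows and let $m_\bw$ be the number of rows equal to $\bw$, so that $\wt(\bc)=\sum_\bw m_\bw\wt(\bw)$. For $\bv\notin W^\perp$, the polynomial $\sum_h(\bc_h\cdot\bv)x^h$ is nonzero, and its weight is the left side of \eqref{constraint}. Its value at $\beta$ is $\bc(\beta)\cdot\bv$. Since $\bc(\beta)\in U_\beta\cap W_\Omega$, it vanishes on $Z_W(\bv)$. Hence, \eqref{constraint} holds and $\wt(\bc)\geq\LP(W)$.
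\end{proof}

Testing the rows against a single eigenvector is the argument of \cite{ST,ELLOT,LELO}. The gain comes from enlarging the eigenspaces by $W^\perp$ and from combining the tests. Disjointly supported tests already give a closed formula. For $J\subseteq[\ell]$, let $W|_J$ be the projection of $W$ onto the coordinates in $J$.

\begin{cor}\label{blocks}
If $J_1,\ldots,J_s\subseteq[\ell]$ are pairwise disjoint and $\bv_i\notin W^\perp$ is supported on $J_i$ for each $i$, then
\[
\LP(W)\geq\sum_{i=1}^s d(W|_{J_i})\,d_{Z_W(\bv_i)}.
\]
\end{cor}

\begin{proof}
If $\bw\in W$ and $\bw\cdot\bv_i\neq0$, then $\bw$ has at least $d(W|_{J_i})$ nonzero coordinates in $J_i$. Multiply the constraint for $\bv_i$ by $d(W|_{J_i})$ and add.
\end{proof}

\begin{remark}\label{complexity}
Write $U_L(W)=\sum_{\beta\in L}(U_\beta\cap W_\Omega)$. The constraints \eqref{constraint} are equivalent to the inequalities $\sum_{\bw\notin Y}m_\bw\geq d_L$, taken over the subspaces $Y\subseteq W$ and the sets $L$ with $Y_\Omega+U_L(W)\neq W_\Omega$. It suffices to use those $L$ that are maximal for a given $U_L(W)$, and each of these is determined by at most $\ell-1$ of its elements. For fixed $q$ and $\ell$, the bound is therefore computable in time polynomial in $n$, using polynomially many values $d_L$.
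\end{remark}

\begin{remark}\label{QT}
The proof of Theorem \ref{main} applies verbatim to quasi-twisted codes, with $\Delta$ the set of roots of $x^n-\lambda$ and with constacyclic codes in place of cyclic ones. So does the comparison with $d_{Spec}$ below. If $\gcd(n,q)>1$, the proof works once $d_{Z_W(\bv)}$ is replaced by the distance of the cyclic code spanned by the words $\sum_h(\bc_h\cdot\bv)x^h$, where $\bc$ runs over the codewords with all rows in $W$.
\end{remark}

\section{Comparison Results}\label{S4}

In this section we take $d_L=d(\cD_L)$. The comparisons remain true if another system is used on both sides. Let
\[
d_{row}=\min_{W\neq\{\mathbf 0\}}\ d(W)\max_{\bv\notin W^\perp}d_{Z_W(\bv)}\qquad\mbox{and}\qquad
d_{col}=\min_{\mathbf 0\neq\bc\in\cc}\ \sum_{j:\,c_j\neq0}d(\langle c_j(x)\rangle).
\]
An argument that bounds each nonzero column by the distance of a cyclic code containing it cannot give more than $d_{col}$. In particular, $d_J\leq d_{col}$. We compare with this ceiling, and make no term-by-term comparison with the formulas in \cite{GO,OO}.

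\begin{thm}\label{compare}
The following statements hold.
\begin{enumerate}
\item $d_{LP}(\cc)\geq d_{row}\geq\max\{d_{Spec},d_{La}\}$ for every choice of $s$ and $L_1,\ldots,L_s$.
\item $d_{LP}(\cc)\geq d_J$.
\item If $\cc$ has one generator, then $d_{LP}(\cc)\geq d_{col}$. In general,
\[
d(\cc)\geq\min_{\mathbf 0\neq\bc\in\cc}d_{LP}(R\,\bc)\geq\max\{d_{LP}(\cc),d_{col}\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
1) Corollary \ref{blocks} with the single block $[\ell]$ gives $d_{LP}(\cc)\geq d_{row}$. Fix $W$ and let $j\geq0$ be maximal with $W\subseteq\bigcap_{i\leq j}\mathbb C_{L_i}$. Then $d(W)\geq d(\bigcap_{i\leq j}\mathbb C_{L_i})$. If $j=s$, this is at least $d_{Spec}$. If $j<s$, some $\bv\in\bigcap_{\beta\in L_{j+1}}V_\beta$ lies outside $W^\perp$. Since $Z_W(\bv)\supseteq L_{j+1}$, we get $d(W)\,d_{Z_W(\bv)}\geq d_{Spec}$.

For the Lally bound, we may assume that $W\subseteq\mathcal B$, since otherwise some $\bv\notin W^\perp$ has $Z_W(\bv)=\Delta$. The vector $\bv=(\xi_1,\ldots,\xi_\ell)$ is not in $W^\perp$, and $Z_W(\bv)$ contains the zero set of $\widehat\cc$. Hence, $d(W)\,d_{Z_W(\bv)}\geq d_{La}$.

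2) Suppose that $\LP(W)<\infty$. Let $z$ be maximal such that $U_{\beta_z}\cap W_\Omega$ contains a nonzero vector $\mathbf u$. For each of the at least $d(U_{\beta_z})$ coordinates $j$ in the support of $\mathbf u$, the unit vector $\be_j$ is not in $W^\perp$, and $Z_W(\be_j)\supseteq\Delta\setminus(O_1\cup\cdots\cup O_z)$. Apply Corollary \ref{blocks} with the blocks $\{j\}$.

3) Let $\cc=R\,\bg$ and $\LP(W)<\infty$. The set $T$ of those $\beta$ with $\mathbf 0\neq\bg(\beta)\in W_\Omega$ is nonempty and stable under $\beta\mapsto\beta^q$. Let $\bc=e\,\bg$, where $e\in R$ is the idempotent with nonzeros $T$. Then $\bc(\beta)$ spans $U_\beta\cap W_\Omega$ for each $\beta$. If $c_j\neq0$, then $\be_j\notin W^\perp$ and $Z_W(\be_j)$ is the zero set of $c_j$. Corollary \ref{blocks} gives $\LP(W)\geq d_{col}$. The general statement follows because passing to a subcode decreases neither $d_{LP}$ nor $d_{col}$.
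\end{proof}

The block-support bound of \cite{AHS} takes the distances of other quasi-cyclic codes as inputs. Let $\cc|_J$ be the projection of $\cc$ onto the columns in $J$, and let $\widetilde\cc_j$ be the subcode on which column $j$ vanishes. For a one-generator code, the bound is
\[
d_{bs}=\min\Big\{\max_{1\leq s<\ell}\Big\lceil\tbinom{\ell-1}{s-1}^{-1}\sum_{|J|=s}d(\cc|_J)\Big\rceil,\ \min_j d(\widetilde\cc_j)\Big\}.
\]
These inputs fit into our program as further constraints.

\begin{prop}\label{plus}
To \eqref{constraint}, add the constraints $\sum_\bw m_\bw\wt(\bw|_J)\geq d(\cc|_J)$ for all $J\subsetneq[\ell]$ with $W|_J\neq\{\mathbf 0\}$, and $\sum_\bw m_\bw\wt(\bw)\geq d(\widetilde\cc_j)$ for all $j$ with $W|_{\{j\}}=\{0\}$. The resulting value $d_{LP}^+$ satisfies $d(\cc)\geq\lceil d_{LP}^+\rceil\geq\max\{d_{LP},d_{bs}\}$, for any number of generators.
\end{prop}

\begin{proof}
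The row counts in the proof of Theorem \ref{main} satisfy the new constraints. If $W$ vanishes in a coordinate $j$, the objective is at least $d(\widetilde\cc_j)$. Otherwise, we add the constraints with $|J|=s$, as in \cite{AHS}. Each coordinate is counted $\binom{\ell-1}{s-1}$ times.
\end{proof}

\begin{example}\label{turyn}
Let $q=2$, $n=7$, $\ell=3$, and $\alpha^3=\alpha+1$. Put $A=\{\alpha,\alpha^2,\alpha^4\}$ and $B=\{\alpha^3,\alpha^5,\alpha^6\}$, so that $d_A=d_B=3$ and $d_{A\cup B}=7$. Let $U_1=\Omega^3$, let $U_\beta=(1,1,1)^\perp$ on $A$, and let $U_\beta=\langle(1,1,1)\rangle$ on $B$. This is Turyn's construction applied to the two cyclic Hamming codes, and $\cc$ is a $[21,12]_2$ code.

Suppose that $W$ lies in none of the planes $w_i=w_j$. Each of the three vectors $\bv=\be_i+\be_j$ is then outside $W^\perp$ and has $Z_W(\bv)\supseteq B$. Every row is orthogonal to at least one of them. Adding the three constraints gives $\LP(W)\geq9/2$. Counting of this kind is classical for Turyn's construction; see \cite[Ch.~18]{MS}.

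By symmetry, it remains to treat the subspaces of the plane $w_2=w_3$. For the plane itself, $Z_W(\be_1)\supseteq A$, and Corollary \ref{blocks} with the blocks $\{1\}$ and $\{2,3\}$ gives $3+2=5$. For the lines spanned by $(1,0,0)$, $(0,1,1)$, and $(1,1,1)$, it gives at least $7$, $6$, and $9$. Thus, $d(\cc)\geq5$. The codeword $(x+x^2+x^4,1,1)$ shows that this is sharp.

For $W=\F_2^3$, each $Z_W(\bv)$ with $\bv\neq\mathbf 0$ is $\emptyset$, $A$, or $B$, so $d_{row}\leq3$. The codeword with $\bc(1)=\bc(\alpha^3)=(1,1,1)$ and $\bc(\alpha)=(1,\alpha,1+\alpha)$ has three invertible columns, so $d_{col}\leq3$. Hence, $d_{Spec}$, $d_{La}$, and $d_J$ are all at most $3$. \hfill$\blacksquare$
\end{example}

\begin{example}\label{gap}
Let $n=2D$ divide $q-1$ and let $\ell=2k\leq n$. For $j\in[k]$, let $t_j\in R$ take the value $1$ on some run of size $D$ and the value $-1$ on the complementary run. Summing a geometric series shows that the coefficient of $x^h$ in $t_j$ is nonzero exactly when $h$ is odd. Let $\cc$ be generated by
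\[
\bg=(x^2,\ x^2t_1,\ x^4,\ x^4t_2,\ \ldots,\ x^{2k},\ x^{2k}t_k),
\]
which has weight $k(D+1)$. If $\LP(W)<\infty$, then $W$ contains some $\bg(\beta)$. For each $j$, one of the two vectors $\bv=\be_{2j-1}\pm\be_{2j}$ is not orthogonal to $\bg(\beta)$, and $Z_W(\bv)$ contains a run of size $D$. By Corollary \ref{blocks},
\[
d(\cc)=d_{LP}(\cc)=k(D+1)=\ell(n+2)/4.
\]
All columns of $\bg$ are invertible, so $d_{col}\leq\ell$. The span $W$ of the rows of $\bg$ contains $\be_1$ and has $\LP(W)<\infty$, so $d_{row}\leq n$. For $\ell=n$, the new bound thus exceeds each of $d_{Spec}$, $d_{La}$, $d_J$, and $d_{col}$ by a factor of at least $(\ell+2)/4$. For $\ell=2$, we have $d_{bs}=2$ and $d_{LP}=n/2+1$. \hfill$\blacksquare$
\end{example}

\section{Quasi-Cyclic Codes That Approach the Bound}\label{S5}

A bound that sees only eigenspaces and defining set bounds must hold for all codes that share these data. The next definition describes those codes and allows the distances to be scaled.

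\begin{defn}\label{model}
Let $M$ be a positive integer. A quasi-cyclic code $\cc'$ over $\F_q$ of index $\ell$ and co-index $n'$ is an \emph{$M$-fold model} of $(\cc,(d_L))$ if there is a map $\pi:\Delta_{n'}\to\Delta\cup\{0\}$ with the following properties.
\begin{enumerate}
\item The eigenspace of $\cc'$ at $\gamma$ is $V_{\pi(\gamma)}$, where $V_0=\Omega^\ell$.
\item For each $L\subseteq\Delta$, the cyclic code over $\Omega$ of length $n'$ with zero set $\pi^{-1}(L\cup\{0\})$ has minimum distance at least $M\,d_L$.
\end{enumerate}
\end{defn}

\begin{thm}\label{optimal}
For every nonzero quasi-cyclic code $\cc$ and every system of defining set bounds,
\[
d_{LP}(\cc)=\inf\Big\{\frac{d(\cc')}{M}\ :\ M\geq1,\ \cc'\mbox{ is an $M$-fold model of }(\cc,(d_L))\Big\}.
\]
\end{thm}

In other words, suppose that a rule computes a lower bound from the eigenspaces and the numbers $d_L$, is valid for all codes with these data, and is multiplied by $M$ when all $d_L$ are. Then its value never exceeds $d_{LP}$.

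It is not hard to realize an optimal solution of the program with arbitrary linear codes in place of the cyclic codes. The difficulty is to make these codes cyclic. We do so over $\Omega$ in the next three subsections and return to $\F_q$ in the last one.

\subsection{Cyclic Codes from Step Functions}

Let $Q$ be a power of $q$ and write $\F_Q=\{s_0,\ldots,s_{Q-1}\}$. For $\nu=QD+1$ with $D\geq2$, fix a primitive $\nu^{\rm th}$ root of unity $\omega$. The \emph{step function} $\tau:\Delta_\nu\to\F_Q$ is defined by
\[
\tau(\omega^j)=s_{\min\{\lfloor j/D\rfloor,\,Q-1\}},\qquad 0\leq j<\nu .
\]
Each level set of $\tau$ is a run of size $D$ or $D+1$.

We first observe that if $r=\sum_hr_hx^h\in R_\nu$ is nonconstant and $r(\beta)$ depends only on $\tau(\beta)$, then
\begin{equation}\label{dense}
\wt(r)\geq\nu-Q+1 .
\end{equation}
Indeed, $\nu(1-\omega^{-h})\,r_h=\sum_j\big(r(\omega^j)-r(\omega^{j-1})\big)\omega^{-jh}$, and only $j=0,D,\ldots,(Q-1)D$ contribute. The right side is therefore a nonzero polynomial of degree less than $Q$ in $\omega^{-Dh}$. Since $\gcd(D,\nu)=1$, it vanishes for at most $Q-1$ values of $h$.

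\begin{lem}\label{step}
Let $\cJ_s$, $s\in\F_Q$, be linear codes of a common length over $\Omega$. Put $\delta=\min_sd(\cJ_s)$ and $\delta_2=\min_{s,s'}d(\cJ_s+\cJ_{s'})$. Let $P=\sum_{h<\nu}P_hx^h$ satisfy $P(\beta)\in\cJ_{\tau(\beta)}$ for all $\beta\in\Delta_\nu$. If some row of $P$ lies outside $\bigcap_s\cJ_s$, then
\[
\wt(P)\geq\delta+\max\Big\{D-1,\ \min\Big\{\nu-Q,\frac{\delta}{2Q}\Big\},\ \frac{\delta_2}{2Q}\Big\}.
\]
\end{lem}

\begin{proof}
Choose a linear functional that vanishes on some $\cJ_s$ but not on all rows. It maps $P$ to a nonzero word that vanishes on a run of size $D$. Hence, $P$ has more than $D$ nonzero rows. After a cyclic shift, we may assume that $P_0$ is a heaviest row. Put $P'=P-P_0$ and $\mu=\wt(P')$.

Choose a run $\Gamma$ of size $D$ on which $\tau$ has a constant value $s$ and $P$ is not identically zero. Let $H$ index $D$ heaviest rows. The Vandermonde matrix $(\gamma^h)_{\gamma\in\Gamma,h\in H}$ is invertible. The span of the values $P(\gamma)$, $\gamma\in\Gamma$, is thus spanned by vectors of the form $P_h+\sum_{h'\notin H}a_{hh'}P_{h'}$, $h\in H$. One of them is a nonzero word of $\cJ_s$, and it avoids $D-1$ of the rows in $H$. These rows are nonzero, and their total weight is at least $\frac{D-1}{\nu-1}\mu\geq\frac{\mu}{2Q}$. Therefore,
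\begin{equation}\label{basic}
\wt(P)\geq\delta+\max\Big\{D-1,\frac{\mu}{2Q}\Big\}.
\end{equation}

Every difference $P(\beta)-P(\beta')=P'(\beta)-P'(\beta')$ has weight at most $\mu$ and lies in $\cJ_{\tau(\beta)}+\cJ_{\tau(\beta')}$. Some difference is nonzero, so $\mu\geq\delta_2$. This gives the third term of the maximum.

If $\mu\geq\delta$, the second term also follows from \eqref{basic}. If $\mu<\delta$, the differences with $\tau(\beta)=\tau(\beta')$ vanish, so $P'(\beta)$ depends only on $\tau(\beta)$. Let $z\geq1$ be the number of nonzero columns of $P'$. They are nonconstant, and \eqref{dense} gives $\mu\geq z(\nu-Q+1)$. Some $P(\beta)=P_0+P'(\beta)$ has weight at least $\delta$, so $\wt(P_0)\geq\delta-z$. Hence, $\wt(P)\geq\delta+z(\nu-Q)\geq\delta+\nu-Q$.
\end{proof}

Now let $\nu_1,\ldots,\nu_N$ be pairwise coprime integers, congruent to $1$ modulo $Q$ and at least $\nu=QD+1$. Let $\tau_1,\ldots,\tau_N$ be their step functions. For $\Lambda\subseteq\F_Q^N$, define the cyclic code
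\[
I(\Lambda)=\big\{P\in R_{\nu_1\cdots\nu_N}: P(\beta_1,\ldots,\beta_N)=0\mbox{ whenever }(\tau_1(\beta_1),\ldots,\tau_N(\beta_N))\in\Lambda\big\}.
\]

\begin{lem}\label{multi}
Let $j\geq0$ be an integer.
\begin{enumerate}
\item If $A\subseteq\F_Q^N$ is a linear code with $d(A)\geq j$ and $\Lambda$ is a coset of $A^\perp$, then
\[
d(I(\Lambda))\geq\max\{j(D-1),\ (j-4Q^2)(\nu-Q)\}.
\]
\item If $A,A'\subseteq\F_Q^N$ are linear codes with $A\cap A'=\{\mathbf 0\}$ and $d(A+A')\geq j$, and $\Lambda,\Lambda'$ are cosets of their respective duals, then
\[
d(I(\Lambda\cup\Lambda'))\geq\binom j2\frac{D-1}{2Q}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $N$. For $N=0$, both codes are zero. Let $N\geq1$ and $j\geq1$. For $s\in\F_Q$, put $\Lambda_s=\{\by\in\F_Q^{N-1}:(\by,s)\in\Lambda\}$. We view a nonzero codeword $P$ as a polynomial in the last variable.

1) We have $P(\beta)\in\cJ_{\tau_N(\beta)}$, where $\cJ_s=I(\Lambda_s)$. The intersection of the $\cJ_s$ is $I(\bigcup_s\Lambda_s)$, and $\bigcup_s\Lambda_s$ is a coset of the dual of the code $A$ shortened at the last coordinate. If all rows of $P$ lie in this intersection, we apply the induction hypothesis, with the same $j$, to a nonzero row.

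Otherwise, Lemma \ref{step} applies and gives $\wt(P)\geq\delta+D-1$. This settles $j=1$. For $j\geq2$, the code $A$ has no word of weight one. Each $\Lambda_s$ is then a coset of the dual of the punctured code, which has distance at least $j-1$. By induction, $\delta\geq(j-1)(D-1)$, and the first estimate follows. The second is trivial unless $j>4Q^2$. In that case, $\delta\geq4Q^2(D-1)\geq2Q(\nu-Q)$. Lemma \ref{step} gives $\wt(P)\geq\delta+\nu-Q$, and induction finishes the proof.

2) We may assume that $j\geq2$. Put $\cJ_s=I(\Lambda_s\cup\Lambda'_s)$. If all rows lie in $\bigcap_s\cJ_s$, we pass to the two shortened codes, which satisfy the hypotheses with the same $j$. Otherwise, we use the two punctured codes. Puncturing is injective on $A+A'$, so they intersect trivially and their sum has distance at least $j-1$. By induction, $\delta\geq\binom{j-1}2\frac{D-1}{2Q}$.

The duals of the punctured codes sum to $\F_Q^{N-1}$. Hence, $\Lambda_s\cap\Lambda'_{s'}$ is nonempty for all $s,s'$, and it is a coset of the dual of the sum of the punctured codes. Since $\cJ_s+\cJ_{s'}\subseteq I(\Lambda_s\cap\Lambda'_{s'})$, Statement 1) gives $\delta_2\geq(j-1)(D-1)$. The claim follows from $\wt(P)\geq\delta+\delta_2/(2Q)$.
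\end{proof}

\subsection{Nearly Equal Words in Independent Cyclic Codes}

The codes $I(\Lambda)$ need not form a direct sum. The next lemma will separate them at little cost in weight.

\begin{lem}\label{twins}
For every $t\geq1$ and $\eta>0$, there are positive integers $b$ and $\rho$, cyclic codes $\cM_1,\ldots,\cM_t\subseteq R_b$ whose sum is direct, and nonzero words $g_i\in\cM_i$ such that, for all $i$,
\[
d(\cM_i)\geq\rho,\qquad\wt(g_i)\leq(1+\eta)\rho,\qquad\wt(g_i-g_1)\leq\eta\rho .
\]
\end{lem}

\begin{proof}
We first treat $t=2$ and $\eta<1$, with $b$ coprime to any prescribed integer. A function $\chi:\Delta_b\to\mathbb Z/2\mathbb Z$ splits $R_b$ into the two cyclic codes with nonzeros $\chi^{-1}(0)$ and $\chi^{-1}(1)$. Let $\rho(\chi)$ be the smaller of their distances. For coprime lengths, let $\chi+\chi'$ denote the function $(\beta,\beta')\mapsto\chi(\beta)+\chi'(\beta')$.

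Choose $r$ with $(1+\eta)^r\geq4$. Choose distinct primes $b_0,\ldots,b_r\geq4/\eta$, dividing neither $q$ nor the prescribed integer, with $b_0\geq b_1\cdots b_r$. Let $\chi_j$ split $\Delta_{b_j}$ into two runs of sizes $\lfloor b_j/2\rfloor$ and $\lceil b_j/2\rceil$, so that $\rho(\chi_j)>b_j/2$. Put $\rho_j=\rho(\chi_0+\cdots+\chi_j)$.

Let $e_0,e_1$ be the two idempotents of $\chi_0$ and let $e_0',e_1'$ be those of $\chi_1+\cdots+\chi_r$. The word
\[
e_0(x)e_0'(y)-e_1(x)e_1'(y)=e_0(x)-e_1'(y)
\]
is nonzero, has weight at most $2b_0$, and lies in one of the two codes of $\chi_0+\cdots+\chi_r$. Thus, $\rho_r\leq2b_0<4\rho_0$. It follows that $\rho_j\leq(1+\eta)\rho_{j-1}$ for some $j\geq1$.

Let $\cM_1,\cM_2$ be the two codes of $\chi_0+\cdots+\chi_{j-1}$ and let $\rho=\rho_{j-1}$. Take a word $P$ of weight $\rho_j$ in one of the codes of $\chi_0+\cdots+\chi_j$, viewed as a polynomial in the last variable. Its values lie in $\cM_1$ on one run of $\chi_j$ and in $\cM_2$ on the other. The span $X$ of its rows therefore equals $(X\cap\cM_1)\oplus(X\cap\cM_2)$. A nonzero functional on $X$ that vanishes on one of these summands maps $P$ to a nonzero word that vanishes on a run of $\chi_j$. Hence, $P$ has more than $b_j/2$ nonzero rows, and the lightest of them, say $u$, satisfies
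\[
\wt(u)\leq2(1+\eta)\rho/b_j\leq\eta\rho<\rho .
\]
Write $u=g_1-g_2$ with $g_i\in X\cap\cM_i$. Both $g_i$ are nonzero, because $u$ is too light to lie in $\cM_1$ or $\cM_2$. Moreover, $\wt(g_i)\leq\wt(P)\leq(1+\eta)\rho$. This proves the case $t=2$.

For general $t$, choose $\kappa\geq1$ with $2^\kappa\geq t$. Apply the case $t=2$ with a parameter $\eta'$ a total of $\kappa$ times, using pairwise coprime lengths, and let $\rho$ be the product of the $\kappa$ resulting integers. The $2^\kappa$ tensor products of the codes form a direct sum and have distances at least $\rho$. The tensor products of the words have weight at most $(1+\eta')^\kappa\rho$. Changing one factor at a time shows that any two of them differ in at most $\kappa\eta'(1+\eta')^{\kappa-1}\rho$ positions. It suffices to take $\eta'$ small.
\end{proof}

\subsection{An Embedding into Cyclic Codes}

For codes $E_1,\ldots,E_t$ and $T\subseteq[t]$, we write $E_T=\sum_{i\in T}E_i$, and similarly for other families.

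\begin{prop}\label{embed}
Let $E=E_1\oplus\cdots\oplus E_t\subseteq\Omega^N$ be a direct sum of linear codes and let $\varepsilon>0$. There are positive integers $n_1$ and $M_1$, cyclic codes $\cN_1,\ldots,\cN_t\subseteq R_{n_1}$ whose sum is direct, and an injective linear map $\Theta:E\to R_{n_1}$ with $\Theta(E_i)\subseteq\cN_i$, such that
\[
\wt(\Theta(\by))\leq(1+\varepsilon)M_1\wt(\by)\ \mbox{ for all }\by\in E\qquad\mbox{and}\qquad d(\cN_T)\geq M_1\,d(E_T)\ \mbox{ for all }T\subseteq[t].
\]
\end{prop}

\begin{proof}
Choose $Q$ so that all $E_i$ have generator matrices over $\F_Q$. Choose $\eta>0$ with $(1+\eta)^2(1+\eta+\eta tN)\leq1+\varepsilon$, and take $b,\rho,\cM_i,g_i$ from Lemma \ref{twins}. Next, choose an integer $k$ with
\[
k>8Q^2\rho N\qquad\mbox{and}\qquad k\leq(1+\eta)(k-4Q^2).
\]
For $a\in[kN]$, let $\nu_a=1+(u+a)\,Q\,b\,(kN)!$. These integers are coprime to $Qb\,(kN)!$ and hence to each other. Write $\nu=\nu_1=QD+1$, and take the integer $u$ so large that $\nu_{kN}\leq(1+\eta)(\nu-Q)$. Put
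\[
n_1=b\,\nu_1\cdots\nu_{kN}\qquad\mbox{and}\qquad M_1=\rho\,(k-4Q^2)(\nu-Q).
\]

Let $\widetilde\by$ denote the $k$-fold repetition of $\by$, and let $A_i=\{\widetilde\by:\by\in E_i\cap\F_Q^N\}$. Then $d(A_T)=k\,d(E_T)$. Let $f_a\in R_{\nu_a}$ interpolate the step function $\tau_a$, and define
\[
\theta(\by)=\sum_{a=1}^{kN}\widetilde y_a\,f_a(x_a)\in R_{\nu_1\cdots\nu_{kN}} .
\]
The value of $\theta(\by)$ at $(\beta_a)_a$ is $\sum_a\widetilde y_a\tau_a(\beta_a)$. Hence, $\theta$ is injective and $\theta(E_i)\subseteq I(A_i^\perp)$. Also, $\wt(\theta(\by))\leq k\,\nu_{kN}\wt(\by)$. For $\by=\sum_i\by_i$ with $\by_i\in E_i$, we set
\[
\cN_i=I(A_i^\perp)\otimes\cM_i\qquad\mbox{and}\qquad\Theta(\by)=\sum_i\theta(\by_i)\otimes g_i .
\]
The sum of the $\cN_i$ is direct and $\Theta$ is injective. Since $\Theta(\by)=\theta(\by)\otimes g_1+\sum_i\theta(\by_i)\otimes(g_i-g_1)$, every nonzero $\by$ satisfies
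\[
\wt(\Theta(\by))\leq k\,\nu_{kN}\,\rho\,\big((1+\eta)\wt(\by)+\eta tN\big)\leq(1+\varepsilon)M_1\wt(\by).
\]

It remains to bound $d(\cN_T)$. If $E_T$ is zero, then so is $\cN_T$. Otherwise, suppose that $P\in\cN_T$ is nonzero and $\wt(P)<M_1d(E_T)\leq M_1N$. View $P$ as a polynomial in the variable of $R_b$. Its rows lie in $I(A_T^\perp)$. Their span is $X=\sum_{i\in T}X_i$, where $X_i\subseteq I(A_i^\perp)$ is spanned by the values of $P$ at the nonzeros of $\cM_i$.

We claim that this sum is direct. If it is not, then $X$ contains a nonzero word of $I(A_i^\perp\cup A_{T\setminus\{i\}}^\perp)$ for some $i\in T$. By Lemma \ref{multi}, this word has weight at least
\[
\binom k2\frac{D-1}{2Q}\ \geq\ \rho\,k\,N\cdot2Q(D-1)\ \geq\ M_1N\ >\ \wt(P),
\]
which is impossible.

Thus, some nonzero functional on $X$ vanishes on all summands but one, say $X_i$. It maps $P$ to a nonzero word of $\cM_i$, so $P$ has at least $\rho$ nonzero rows. By Lemma \ref{multi}, each of them has weight at least
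\[
(k\,d(E_T)-4Q^2)(\nu-Q)\geq d(E_T)(k-4Q^2)(\nu-Q).
\]
Hence, $\wt(P)\geq M_1d(E_T)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

\begin{proof}
Let $\bc'$ be a nonzero codeword of an $M$-fold model, and let $W$ be the span of its rows. For $\bv\notin W^\perp$, the word $\sum_h(\bc'_h\cdot\bv)x^h$ is nonzero and vanishes on $\pi^{-1}(Z_W(\bv)\cup\{0\})$. The row counts of $\bc'$, divided by $M$, therefore satisfy \eqref{constraint}. Hence, $d(\cc')\geq M\,d_{LP}$.

For the converse, we fix $\varepsilon>0$ and construct a model in three steps.

\smallskip
\noindent{\bf Step 1: linear codes.} Choose $W$ with $\LP(W)=d_{LP}$ and a rational optimal solution. Clearing denominators gives a positive integer $K$ and vectors $\bw_1,\ldots,\bw_r\in W$, of total weight $K\,d_{LP}$, such that each $\bv\notin W^\perp$ is nonorthogonal to at least $K\,d_{Z_W(\bv)}$ of them. In particular, they span $W$.

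Let $X$ be the external direct sum of the spaces $U_\beta\cap W_\Omega$, $\beta\in\Delta$, and let $\sigma:X\to W_\Omega$ add the components. This map is onto because $\LP(W)<\infty$. Let $\mathbf x_1,\ldots,\mathbf x_N\in X$ consist of one preimage of each $\bw_a$ and $Kn$ copies of a basis of $\ker\sigma$. These vectors span $X$. Hence, $\lambda\mapsto(\lambda(\mathbf x_a))_a$ identifies the dual space of $X$ with a code $E\subseteq\Omega^N$. We have $E=\bigoplus_\beta E_\beta$, where $E_\beta$ corresponds to the functionals that vanish on all summands except the one indexed by $\beta$.

Let $\lambda\neq0$ vanish on the summands indexed by $L$, so that $L\neq\Delta$. If $\lambda$ is nonzero on $\ker\sigma$, its codeword has weight at least $Kn\geq K\,d_L$. Otherwise, $\lambda(\mathbf x)=\sigma(\mathbf x)\cdot\bv$ for some $\bv\notin W^\perp$ with $Z_W(\bv)\supseteq L$, and the weight is again at least $K\,d_L$. Thus,
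\[
d(E_{\Delta\setminus L})\geq K\,d_L\qquad\mbox{for all }L\subseteq\Delta .
\]
The $N\times\ell$ array with rows $\sigma(\mathbf x_a)$ has weight $K\,d_{LP}$. Splitting each $\mathbf x_a$ into its components shows that this array lies in $\sum_\beta E_\beta\otimes U_\beta$.

\smallskip
\noindent{\bf Step 2: cyclic codes over $\Omega$.} Apply Proposition \ref{embed} to $E=\bigoplus_\beta E_\beta$, and apply $\Theta$ to the columns of the array. We obtain cyclic codes $\cN_\beta\subseteq R_{n_1}$ with pairwise disjoint sets of nonzeros $\Sigma_\beta$, and a nonzero $\bc\in\sum_\beta\cN_\beta\otimes U_\beta$, such that
\begin{equation}\label{overOmega}
d(\cN_{\Delta\setminus L})\geq M_1K\,d_L\qquad\mbox{and}\qquad\wt(\bc)\leq(1+\varepsilon)M_1K\,d_{LP}.
\end{equation}
We have $\bc(\gamma)\in U_\beta$ for $\gamma\in\Sigma_\beta$, and $\bc(\gamma)=\mathbf 0$ outside the sets $\Sigma_\beta$.

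\smallskip
\noindent{\bf Step 3: descent to $\F_q$.} We concatenate with an irreducible cyclic code. Let $\mathbb K\supseteq\F_q$ be a finite field that contains $\Delta$, $\Delta_{n_1}$, and all entries of $\bc$. For a large prime $m$, let $\mathbb L$ be the extension of $\mathbb K$ of degree $m$. Let $\Tr$ be the trace from $\mathbb L$ to $\F_q$, and put $n_2=(|\mathbb L|-1)/(|\mathbb K|-1)$. Since $n_2\equiv m\pmod{|\mathbb K|-1}$, the integer $n_2$ is coprime to $n_1$. A primitive $n_2^{\rm th}$ root of unity $\zeta$ generates $\mathbb L$ over $\F_q$, because $n_2>|\mathbb L|^{1/2}$. Let
\[
\mathcal I=\Big\{\sum_{h<n_2}\Tr(\lambda\zeta^{-h})z^h:\lambda\in\mathbb L\Big\}.
\]
The word indexed by $\lambda$ has the value $n_2\lambda^{q^j}$ at $\zeta^{q^j}$ and vanishes at all other points of $\Delta_{n_2}$.

We recall the standard estimate for the weights of $\mathcal I$. Let $\psi$ be a nontrivial additive character of $\F_q$ and let $S(\lambda)=\sum_h\psi(\Tr(\lambda\zeta^{-h}))$. Then $\sum_\lambda|S(\lambda)|^2=|\mathbb L|\,n_2$, and $S$ is constant on the cosets of $\Delta_{n_2}$. So $|S(\lambda)|\leq|\mathbb L|^{1/2}$ for $\lambda\neq0$, and all nonzero weights of $\mathcal I$ lie between the two numbers $(1-1/q)(n_2\pm|\mathbb L|^{1/2})$. For large $m$, they are all at most $(1+\varepsilon)\,d(\mathcal I)$.

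Let $n'=n_1n_2$. Define
\[
\pi(\gamma^{q^j},\zeta^{q^j})=\beta^{q^j}\qquad\mbox{for }\gamma\in\Sigma_\beta\mbox{ and }0\leq j<[\mathbb L:\F_q],
\]
and let $\pi=0$ on the rest of $\Delta_{n'}$. The map $\pi$ commutes with taking $q^{\rm th}$ powers. Hence, there is a quasi-cyclic code $\cc'$ over $\F_q$ whose constituent at $\gamma'\in\Delta_{n'}$ is $U_{\pi(\gamma')}$, where $U_0=\{\mathbf 0\}$. It satisfies the first condition of Definition \ref{model}.

For the second condition, let $P(x,z)\in R_{n'}$ be nonzero and vanish on $\pi^{-1}(L\cup\{0\})$. The coefficient of each power of $x$ is a word of $\mathcal I_\Omega$, and $P(x,\zeta^{q^j})\neq0$ for some $j$. Taking the $(q^j)^{\rm th}$ root of every coefficient of $P(x,\zeta^{q^j})$ gives a nonzero word of $\cN_{\Delta\setminus L'}$, where $L'=\{\beta:\beta^{q^j}\in L\}$. Since $d_{L'}=d_L$, it follows from \eqref{overOmega} that at least $M_1K\,d_L$ powers of $x$ have a nonzero coefficient in $P$. Thus, $\cc'$ is an $M$-fold model with $M=M_1K\,d(\mathcal I)$.

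Finally, write $\bc=\sum_i\bc_ix^i$ and put $\bc'=\sum_{i,h}\Tr(\bc_i\zeta^{-h})x^iz^h$, with the trace taken coordinatewise. The value of $\bc'$ at $(\gamma^{q^j},\zeta^{q^j})$ is $n_2\,\bc(\gamma)^{(q^j)}$, and all of its other values are zero. Hence, $\bc'$ is a nonzero codeword of $\cc'$, and
\[
\wt(\bc')\leq(1+\varepsilon)\,d(\mathcal I)\wt(\bc)\leq(1+\varepsilon)^2M\,d_{LP}.
\]
Letting $\varepsilon$ tend to zero completes the proof.
\end{proof}

One might hope that the integer version of Theorem \ref{main} is always attained by a model with $M=1$. This is false.

\begin{example}\label{noscale}
Let $q=3$, $n=11$, and $\ell=3$. Let $A$ consist of the powers of a primitive $11^{\rm th}$ root of unity with exponents $1,3,4,5,9$, and let $B=\Delta\setminus A$. Take $U_\beta=\langle(1,1,1)\rangle$ on $A$ and $U_\beta=\langle(1,-1,-1)\rangle$ on $B$. For $L\neq\Delta$, let $d_L=3$ if $L$ contains $A$ or $B$, as the BCH bound permits, and let $d_L=1$ otherwise. The rows $(1,0,0),(1,0,0),(0,1,1)$ satisfy \eqref{constraint} for their span, so the integer version of the bound is at most $4$.

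A nonzero codeword of a $1$-fold model has the form $(a,u,u)$ with $a^2=u^2\neq0$, and each of $a+u$ and $a-u$ is zero or has weight at least $3$. If the codeword has weight at most $4$, then $\wt(u)=1$ and $\wt(a)=2$. But $(\pm x^i\pm x^j)^2=x^{2i}+x^{2j}\pm2x^{i+j}$ has weight at least $2$ over $\F_3$, so it cannot equal $u^2$. Every $1$-fold model therefore has minimum distance at least $5$. \hfill$\blacksquare$
\end{example}

\section{Concluding Remarks}\label{S6}

The improved spectral bound, the Jensen bound, and the Lally bound all follow from one linear program, and Theorem \ref{optimal} shows that this program extracts everything that the eigenspaces and the defining set bounds determine up to scaling. A better bound must use further information, as Proposition \ref{plus} does, or must exploit effects that disappear under scaling, such as integrality or the obstruction in Example \ref{noscale}.

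We have not determined the least minimum distance of a $1$-fold model, and the models that we construct have very large co-index. The bound is efficiently computable for fixed $q$ and $\ell$, but the number of subspaces $W$ grows quickly with $\ell$. It would be useful to find families of large index for which few subspaces suffice, and to decode up to half of $d_{LP}$.

\end{document}
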